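\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Short elementary bidiagonal factorizations of invertible matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite field. Johnson, Olesky and van den Driessche raised the problem of how many elementary bidiagonal factors an $n\times n$ matrix requires. A generic invertible matrix requires $n^2-n$ of them, besides a diagonal factor. We show that $n^2+O(n^{3/2})$ factors suffice for every invertible matrix, and that $n^2/2+O(n^{3/2})$ lower factors suffice for every lower unitriangular matrix. If arbitrary $2\times 2$ blocks on adjacent coordinates are allowed, then $n^2/2+O(n^{7/4})$ factors suffice. All three leading terms are optimal. Over a field with $q$ elements, the same bounds hold with an additional term $O(n^2/q)$.
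\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $K$ be a field and $n\ge 2$. The \emph{elementary bidiagonal matrices} are the Chevalley generators
$$
x_i(c)=1+cE_{i,i+1},\qquad y_i(c)=1+cE_{i+1,i},\qquad 1\le i<n,\ c\in K,
$$
where the $E_{jk}$ are the matrix units. Multiplying by one of them adds a multiple of a row to an adjacent row. When $K$ is infinite, a generic element of $GL_n(K)$ is a product of $n^2-n$ such matrices and a diagonal matrix, and a generic lower unitriangular matrix is a product of $(n^2-n)/2$ matrices $y_i(c)$. These factorizations are described in detail by Berenstein, Fomin and Zelevinsky \cite{BFZ, FZ}. Their parameters are ratios of products of minors, and the factorizations can fail to exist when some of the minors vanish.

In \cite{JOD}, Johnson, Olesky and van den Driessche showed that every square matrix is a product of elementary bidiagonal matrices and one diagonal matrix, and asked how many factors are needed for various classes of matrices. They found some exact values in low dimensions and some bounds for general $n$, and conjectured that the bounds can be improved. The same question arises for linear reversible circuits on a line of $n$ wires. For $K=\mathbb F_2$, Kutin, Moulton and Smithline \cite{KMS} constructed circuits of depth $5n$, hence with at most $5n^2/2$ gates, and showed that almost every matrix needs $(1-o(1))n^2$ gates. Over an infinite field, every invertible matrix is a product of two generic ones, which gives the bound $2(n^2-n)$.

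We solve the problem asymptotically for invertible and for unitriangular matrices over every infinite field: to leading order, the worst case costs no more than the generic case. The same is true over finite fields whose size tends to infinity with $n$, however slowly. We know of no earlier upper bound with the optimal leading term. We do not determine the exact values, and we do not treat singular matrices. For a fixed finite field $\mathbb F_q$, the leading constant is determined only up to $O(1/q)$.

\subsection{The number of factors}
Let $U_-$ be the group of lower unitriangular $n\times n$ matrices. A \emph{gate} is an invertible matrix which agrees with the identity outside a $2\times2$ block on two adjacent coordinates. For $g\in GL_n(K)$, let $\lambda(g)$ be the least $m$ such that $g$ is a product of $m$ elementary bidiagonal matrices and a diagonal matrix. Define $\mu(g)$ in the same way, using gates. For $g\in U_-$, let $\lambda_-(g)$ be the least $m$ such that $g$ is a product of $m$ matrices $y_i(c)$.

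Throughout, $q$ is the cardinality of $K$, and $1/q=0$ if $K$ is infinite. All implied constants are absolute.

\begin{thm}\label{main}
For every field $K$, one has
\begin{align*}
n^2-n&\le \max_{g\in GL_n(K)}\lambda(g)\le n^2+O(n^{3/2}+n^2/q),\\
\frac{n^2-n}{2}&\le \max_{g\in U_-}\lambda_-(g)\le \frac{n^2}{2}+O(n^{3/2}+n^2/q),\\
\frac{n^2-n}{2}&\le \max_{g\in GL_n(K)}\mu(g)\le \frac{n^2}{2}+O(n^{7/4}+n^2/q).
\end{align*}
\end{thm}

The first two upper bounds follow from an estimate for each individual matrix. Split $g$ into four blocks after row $i$ and column $i$. Let $r_i^-(g)$ and $r_i^+(g)$ be the ranks of the lower left and upper right blocks, and set
$$
R(g)=\sum_{i=1}^{n-1}\big(r_i^-(g)+r_i^+(g)\big).
$$

\begin{thm}\label{individual}
For every $g\in GL_n(K)$, one has
$$
\lambda(g)\le 2R(g)+O(n^{3/2}+n^2/q).
$$
If $g\in U_-$, the same bound holds for $\lambda_-(g)$.
\end{thm}

\subsection{Factorizations and pairs of flags}
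A factorization of $g$ amounts to two galleries of flags, shuffled in such a way that the two current flags are opposite at every moment. Shuffled galleries with arbitrary relative positions are the objects behind the decompositions of the double flag variety by Webster and Yakimov \cite{WY} and of double Bott--Samelson varieties by Mouquin \cite{M}. We work in this larger setting, and measure the failure of opposition by an integer, the defect.

In Section \ref{sec small}, we construct shuffled galleries of length at most $2R(g)+O(n^{3/2})$ and of small defect. Basis vectors are moved to their final places one at a time, in a well distributed order, so that each intermediate subspace is close to a mixture of the initial and the final subspace. The matroid intersection theorem then bounds the defect. In Section \ref{sec remove}, we remove the defect by a perturbation of low rank. The cost of this perturbation is estimated in Section \ref{sec order}.

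\subsection{General notation}
We write $[a,b]$ for an interval of integers, $\langle\cdots\rangle$ for a linear span, and $\mathbf 1[\cdots]$ for the indicator of a condition. If $\omega$ is a function on a finite set and $S$ is a subset, then $\omega(S)=\sum_{a\in S}\omega(a)$. We put $V=K^n$, with standard basis $e_1,\dots,e_n$. The number of inversions of $w\in S_n$ is $l(w)$.

\section{Background on flags and galleries}

In this section we express $\lambda$, $\lambda_-$ and $\mu$ in terms of flags, and record some elementary upper and lower bounds.

\subsection{Distances between flags}
For subspaces $A_1,A_2$ of $V$, let
$$
d(A_1,A_2)=\dim(A_1+A_2)-\dim(A_1\cap A_2).
$$
This is a $GL(V)$-invariant metric. Replacing $A_1$ by $A_2$ changes the dimension of the sum or intersection with a third subspace by at most $d(A_1,A_2)$. For $h,h'\in GL(V)$, one has
\begin{equation}\label{displacement}
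d(hA,A)\le 2\rk(h-1),\qquad d(hh'A,A)\le d(hA,A)+d(h'A,A).
\end{equation}

A \emph{flag} is a chain $F=(F_0\subset\cdots\subset F_n)$ of subspaces with $\dim F_i=i$. We set $d(F,G)=\max_i d(F_i,G_i)$. A \emph{gallery} is a sequence of flags in which consecutive terms differ in at most one subspace, and its length is the number of steps.

For any two flags $F,G$, the Bruhat decomposition provides a basis $v_1,\dots,v_n$ and a permutation $u\in S_n$, their \emph{relative position}, such that
\begin{equation}\label{adapted}
F_i=\langle v_a\mid a\le i\rangle,\qquad G_i=\langle v_a\mid u(a)\le i\rangle.
\end{equation}
Then $d(F_i,G_i)$ counts the $a$ which satisfy exactly one of the conditions $a\le i$ and $u(a)\le i$. The inequality of Diaconis and Graham \cite{DG} therefore reads
\begin{equation}\label{footrule}
l(u)\le\sum_a|a-u(a)|=\sum_i d(F_i,G_i).
\end{equation}

\begin{lem}\label{short}
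Every reduced word $(i_1,\dots,i_m)$ for $u^{-1}$ gives a gallery from $F$ to $G$ whose $k$-th step changes the subspace of dimension $i_k$. Its length is at most $n\,d(F,G)$, and all its flags $H$ satisfy $d(F,H)\le d(F,G)$.
\end{lem}
\begin{proof}
Start with the ordered basis $(v_1,\dots,v_n)$, and at step $k$ exchange the vectors in places $i_k$ and $i_k+1$. The associated flags form a gallery from $F$ to $G$, whose length is bounded by \eqref{footrule}. Since the word is reduced, each exchange moves the larger label to the left. Hence the number of labels greater than $i$ in the first $i$ places never decreases. This number is $d(F_i,H_i)/2$.
\end{proof}

\subsection{Double galleries}
Let $(F,F')$ be a pair of flags. Its \emph{defect at the cut} $i\in[0,n]$ is
$$
\dim(F_i\cap F'_{n-i})=\codim(F_i+F'_{n-i}).
$$
The cut is \emph{regular} if this number is zero, and \emph{singular} otherwise. The cuts $0$ and $n$ are always regular. The pair is \emph{opposite} if all cuts are regular.

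\begin{defn}
Two pairs $(F,F')$ and $(G,G')$ differ by a \emph{step at the cut} $i\in[1,n-1]$ if $F_j=G_j$ and $F'_{n-j}=G'_{n-j}$ for all $j\ne i$. The step is \emph{simple} if moreover $F=G$ or $F'=G'$, and \emph{lower} if $F'=G'$.

A \emph{double gallery} is a sequence of pairs in which consecutive terms differ by a step. It is simple, or lower, if all its steps are. Its \emph{defect} is the largest defect of any of its pairs at any cut.
\end{defn}

The group $GL_n(K)$ acts transitively on opposite pairs. Let $P^\circ$ be the opposite pair with $F_i=\langle e_1,\dots,e_i\rangle$ and $F'_{n-i}=\langle e_{i+1},\dots,e_n\rangle$. Its stabilizer is the group of diagonal matrices. If $gP^\circ=(G,G')$, then
\begin{equation}\label{ranks}
d(F_i,G_i)=2r_i^-(g),\qquad d(F'_{n-i},G'_{n-i})=2r_i^+(g).
\end{equation}

\begin{lem}\label{dictionary}
1) Let $a<c$, and let $Q$ be an opposite pair which agrees with $P^\circ$ at all cuts $j\le a$ and $j\ge c$. Then $Q=kP^\circ$, where $k$ is the identity outside the diagonal block $[a+1,c]$. If $Q$ and $P^\circ$ have the same second (resp. first) flag, then $k$ can be chosen lower (resp. upper) unitriangular.

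2) The number $\mu(g)$ is the least length of a double gallery of defect zero from $P^\circ$ to $gP^\circ$. The same holds for $\lambda(g)$ with simple double galleries, and for $\lambda_-(g)$ with lower double galleries.
\end{lem}
\begin{proof}
Write $Q=(G,G')$, and let the $j$-th column of $k$ span the line $G_j\cap G'_{n-j+1}$. This line is $\langle e_j\rangle$ for $j\notin[a+1,c]$, and lies in $\langle e_{a+1},\dots,e_c\rangle$ otherwise. If $k$ fixes one of the flags of $P^\circ$, it is triangular. Scaling the columns gives 1).

By 1) with $a=i-1$ and $c=i+1$, the opposite pairs obtained from $gP^\circ$ by a step at the cut $i$ are the pairs $gkP^\circ$, where $k$ is a gate on the coordinates $i,i+1$. Simple steps correspond to elementary bidiagonal $k$, and lower steps to lower elementary bidiagonal $k$. This proves 2).
\end{proof}

\subsection{Elementary bounds}

\begin{lem}\label{crude}
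One has $\lambda_-(g)\le n^2-n$ for $g\in U_-$, and $\mu(g)\le\lambda(g)\le 4n^2$ for $g\in GL_n(K)$.
\end{lem}
\begin{proof}
Let $g\in U_-$. For $i=1,\dots,n-1$, add row $i$ to row $i+1$ if the first entry of row $i+1$ is zero. The first column now has no zero entry. For $i=n-1,\dots,1$, clear the first entry of row $i+1$ using row $i$. After these at most $2(n-1)$ operations, the matrix lies in $U_-$ and has first column $e_1$. The first bound follows by induction.

By the Bruhat decomposition, any invertible $g$ is a product of two upper unitriangular matrices, a diagonal matrix, and at most $(n^2-n)/2$ matrices $x_i(-1)y_i(1)x_i(-1)$. This gives the second bound.
\end{proof}

\begin{lem}\label{lower bounds}
The three lower bounds in Theorem \ref{main} hold.
\end{lem}
\begin{proof}
Let $B$ be the upper triangular group, $s_i$ the simple reflections, and $w_0$ the longest permutation. A gate on the coordinates $i,i+1$ lies in $B\cup Bs_iB$. So any factorization of an element of $Bw_0B$ into gates and a diagonal matrix has at least $l(w_0)=(n^2-n)/2$ factors outside $B$.

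Applied to the antidiagonal permutation matrix, this gives the bound for $\mu$. It also shows that this matrix needs $l(w_0)$ factors $y_i(c)$ and, by transposition, $l(w_0)$ factors $x_i(c)$. Finally, $y_i(1)\in Bs_iB$, so the product of the $y_i(1)$ along a reduced word for $w_0$ lies in $U_-\cap Bw_0B$.
\end{proof}

\begin{exa}
The generic number of factors does not always suffice. Let $n=3$ and $g=1+E_{31}$. The $(3,2)$ entry of $y_1(a)y_2(b)y_1(c)$ and the $(2,1)$ entry of $y_2(a)y_1(b)y_2(c)$ are both $b$. If $b=0$, the $(3,1)$ entries vanish, so neither product can equal $g$. Since $g$ is a commutator of $y_2(1)$ and $y_1(1)$, one has $\lambda_-(g)=4$.
\end{exa}

\section{Unitriangular matrices of small order}\label{sec order}

For a lower triangular matrix $g$, not necessarily invertible, let $\ord g=\max_i r_i^-(g)$. We show that an element of $U_-$ of order $r$ has a factorization of length $O(nr)$, by reducing to band matrices.

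\subsection{Band matrices}

\begin{lem}\label{band}
Let $b\ge1$, and let $g\in U_-$ satisfy $g_{jk}=0$ for $j-k>b$. Then $\lambda_-(g)\le 8nb$.
\end{lem}
\begin{proof}
By Lemma \ref{crude} we may assume $b\le n$. Divide the columns into consecutive groups of $b$, the last group being possibly smaller. Let $g_k$ agree with $g$ on the $k$-th group of columns and with the identity on the others. Then $g=g_1g_2\cdots g_{\lceil n/b\rceil}$. Each $g_k$ is the identity outside a diagonal block of size at most $2b$, so $\lambda_-(g_k)\le4b^2$ by Lemma \ref{crude}.
\end{proof}

\subsection{Reduction to band matrices}
Block multiplication shows that, for lower triangular matrices,
\begin{equation}\label{order rules}
\ord(g+g'),\ \ord(gg')\le\ord g+\ord g',\qquad \ord(g^{-1})=\ord g.
\end{equation}
The second step of the next proof uses the standard state space realization of a matrix of small order, see \cite{DV}.

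\begin{pro}\label{small order}
If $g\in U_-$ has order at most $r$, where $r\ge1$, then $\lambda_-(g)=O(nr)$.
\end{pro}
\begin{proof}
Let $b=3^6r$. Divide $[1,n]$ into consecutive intervals of length $b$, the last being possibly shorter, and colour the intervals cyclically with three colours.

\textbf{Step 1.} Let $\pi_1,\pi_2,\pi_3$ be the coordinate projections for the three colours. They have order zero. Regard $g$ as a $3\times3$ block matrix with blocks $\pi_jg\pi_k$. For $j\neq k$, left multiplication by
$$
1-\pi_jg\pi_k\,(\pi_kg\pi_k+1-\pi_k)^{-1}
$$
clears the block $(j,k)$. This multiplier lies in $U_-$, and is the identity on the rows and columns of the third colour. By \eqref{order rules}, its order is at most $2\ord g$, and the product has order at most $3\ord g$.

Six such operations, performed as in Gauss--Jordan elimination, make the matrix block diagonal. So $g$ is a product of nine elements of $U_-$ of order at most $b$, each of which is the identity on the rows and columns of some colour. It suffices to treat one of them, which we again call $g$.

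\textbf{Step 2.} Let $Z_1,\dots,Z_m$ be the intervals of the colour on which $g$ is the identity. Write $[1,n]$ as the union of the consecutive intervals
$$
X_0,\ Z_1,\ X_1,\ \dots,\ Z_m,\ X_m,
$$
where $X_0$ and $X_m$ may be empty. Then $|X_j|\le2b$, and $|Z_j|=b$ unless $j=m$ and $X_m$ is empty. The block diagonal part $g_0$ of $g$ for this partition is covered by Lemma \ref{band}. Replacing $g$ by $g_0^{-1}g$ does not change the ranks $r_i^-$ at the ends of the intervals. Let $X=\bigcup X_j$ and $Z=\bigcup Z_j$. We may thus assume that, on $K^X\oplus K^Z$,
$$
g=\begin{pmatrix}1+M&0\\0&1\end{pmatrix},
$$
where $M$ maps $K^{X_j}$ into $\bigoplus_{k>j}K^{X_k}$.

For $j\in[1,m]$, let $\Sigma_j$ be the column space of the submatrix of $M$ with rows in $\bigcup_{k\ge j}X_k$ and columns in $\bigcup_{k<j}X_k$. Then $\dim\Sigma_j\le|Z_j|$. Consider the maps
$$
\mathsf A_j:\Sigma_j\to\Sigma_{j+1},\qquad \mathsf B_j:K^{X_j}\to\Sigma_{j+1},\qquad \mathsf C_j:\Sigma_j\to K^{X_j},
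$$
where $\mathsf A_j$ deletes the coordinates in $X_j$, $\mathsf B_j$ is the restriction of $M$, and $\mathsf C_j$ keeps only the coordinates in $X_j$. For $j>k$, the block $(j,k)$ of $M$ is $\mathsf C_j\mathsf A_{j-1}\cdots\mathsf A_{k+1}\mathsf B_k$.

Embed $\Sigma_j$ in $K^{Z_j}$, extend the maps by zero on complements, and sum over $j$. One obtains $\mathsf A:K^Z\to K^Z$, $\mathsf B:K^X\to K^Z$ and $\mathsf C:K^Z\to K^X$ with
$$
M=\mathsf C(1-\mathsf A)^{-1}\mathsf B.
$$
Each of these maps sends $e_a$ into the span of the $e_{a'}$ with $a<a'\le a+4b$. Hence, in the original order of the coordinates, the matrices
$$
\alpha=\begin{pmatrix}1&0\\0&1-\mathsf A\end{pmatrix},\
\beta=\begin{pmatrix}1&0\\ \mathsf B&1\end{pmatrix},\
\gamma=\begin{pmatrix}1&-\mathsf C\\0&1\end{pmatrix},\
\kappa=\begin{pmatrix}1&-\mathsf C\\ \mathsf B&1-\mathsf A\end{pmatrix}
$$
lie in $U_-$ and have bandwidth at most $4b$. One computes
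$$
(\alpha\gamma\alpha^{-1})(g\beta\alpha)=
\begin{pmatrix}1&-\mathsf C(1-\mathsf A)^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1+M&0\\ \mathsf B&1-\mathsf A\end{pmatrix}=\kappa.
$$
So $g=\alpha\gamma^{-1}\alpha^{-1}\kappa\alpha^{-1}\beta^{-1}$. As $\lambda_-$ is invariant under inversion, Lemma \ref{band} gives $\lambda_-(g)=O(nb)$.
\end{proof}

\section{Double galleries of small defect}\label{sec small}

Fix two opposite pairs $(F,F')$ and $(G,G')$. We join them by a short simple double gallery of defect $O(\sqrt n+n/q)$. The constructions are described for $F$ and $G$, with $v_a$ and $u$ as in \eqref{adapted}. The corresponding objects for $F'$ and $G'$ carry a prime.

\subsection{A binary tree}
Let $N=2^k$ satisfy $n\le N<2n$, and put $u(a)=a$ for $n<a\le N$. We form the $k$-d tree \cite{Be} of the points $(a,u(a))$, and number its leaves in the van der Corput order \cite{C}.

More precisely, the root is $[1,N]$. A node $D$ of depth $j<k$ is divided into a lower and an upper half of equal size, according to the value of $a$ if $j$ is even, and to the value of $u(a)$ if $j$ is odd. The two halves are the children of $D$. Let $\varepsilon_j(a)$ be $0$ or $1$ according to whether $a$ lies in the lower or the upper half of its node of depth $j$, and set
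$$
\theta(a)=1+\sum_{j=0}^{k-1}\varepsilon_j(a)2^j.
$$
Then $\theta$ is a permutation of $[1,N]$ which maps each node of depth $j$ onto a residue class modulo $2^j$. Thus for every node $D$ and every interval $T\subset[1,N]$,
\begin{equation}\label{equidistribution}
\Big|\,|D\cap\theta^{-1}(T)|-\frac{|T|\,|D|}{N}\Big|<1.
\end{equation}

\begin{defn}
Let $i\in[0,n]$. A node is \emph{$i$-pure} if both $\mathbf 1[a\le i]$ and $\mathbf 1[u(a)\le i]$ are constant on it, and \emph{$i$-mixed} otherwise.
\end{defn}

\begin{lem}\label{mixed}
There are $O(\sqrt n)$ nodes which are $i$-mixed. The maximal $i$-pure nodes partition $[1,N]$, and there are $O(\sqrt n)$ of them.
\end{lem}
\begin{proof}
Consider the nodes on which $\mathbf 1[a\le i]$ is not constant. The parent of such a node is again such a node, and a node of even depth has at most one such child. So there are at most $2^{\lceil j/2\rceil}$ of them at depth $j$. The same holds for $\mathbf 1[u(a)\le i]$, using odd depths. Summing over $j\le k$ gives the first claim. The second follows, since leaves are pure and a maximal pure node is either the root or a child of a mixed node.
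\end{proof}

\subsection{The flags $H(t)$}
For $t\in[0,N]$, define the \emph{height} of $a\in[1,n]$ at time $t$ to be $a$ if $\theta(a)>t$, and $u(a)-\frac12$ if $\theta(a)\le t$. These heights are distinct. Let $H(t)$ be the flag obtained by listing the $v_a$ in order of increasing height. Then $H(0)=F$ and $H(N)=G$.

For $i\in[0,n]$, let $I_i(t)$ be the set of $a\in[1,n]$ of height at most $i$, and let
$$
\omega_{i,t}(a)=\Big(1-\frac tN\Big)\mathbf 1[a\le i]+\frac tN\,\mathbf 1[u(a)\le i].
$$
This function vanishes for $a>n$, and its values sum to $i$. If $D$ is $i$-pure, then $I_i(t)\cap D=D\cap\theta^{-1}(T)$, where $T$ is one of $\emptyset$, $[1,t]$, $[t+1,N]$, $[1,N]$. In each case $\omega_{i,t}$ equals $|T|/N$ on $D$. So \eqref{equidistribution} gives
\begin{equation}\label{pure count}
\big|\,|I_i(t)\cap D|-\omega_{i,t}(D)\big|<1\qquad\text{for every $i$-pure node $D$.}
\end{equation}

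\begin{lem}\label{H}
1) One has $d\big(H(t)_i,\langle v_a\mid a\in I_i(t)\rangle\big)=O(\sqrt n)$.

2) For $t\in[1,N]$, there are galleries from $H(t-1)$ to $H(t)$ which stay within distance $2$ of $H(t)$, and whose lengths sum to at most $\sum_i d(F_i,G_i)+O(n^{3/2})$.

3) For $0\le t\le t+b\le N$, one has
$$
d\big(H(t)_i,H(t+b)_i\big)\le\frac bN\,d(F_i,G_i)+O(\sqrt n).
$$
\end{lem}
\begin{proof}
Summing \eqref{pure count} over the maximal $i$-pure nodes gives $|I_i(t)|=i+O(\sqrt n)$. The span in 1) is the member of $H(t)$ of dimension $|I_i(t)|$, so 1) follows.

Let $a=\theta^{-1}(t)$. If $a>n$, then $H(t)=H(t-1)$. Otherwise only $v_a$ moves in the list. Its place at time $t-1$ is $|I_a(t-1)|$, and its place at time $t$ lies between $|I_{u(a)-1}(t)|$ and $|I_{u(a)}(t)|$. So it can be moved by $|a-u(a)|+O(\sqrt n)$ adjacent exchanges, which change each subspace at most once. Summing over $a$ and using \eqref{footrule} proves 2).

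Let $S$ be the set of $a$ which satisfy exactly one of $a\le i$ and $u(a)\le i$. It has $d(F_i,G_i)$ elements, and is a union of maximal $i$-pure nodes. The symmetric difference of $I_i(t)$ and $I_i(t+b)$ is $S\cap\theta^{-1}([t+1,t+b])$. Hence 3) follows from \eqref{equidistribution}, Lemma \ref{mixed} and 1).
\end{proof}

\subsection{Transvections attached to the tree}
The pairs $(H(t),H'(t))$ may have large defect, so we modify both bases. For each node $D$ other than the root, let $D^\sharp$ be its sibling. Let $(v_a^*)$ be the dual basis, choose
$$
p_D\in\langle v_a\mid a\in D\cap[1,n]\rangle,\qquad
\xi_D\in\langle v_a^*\mid a\in D^\sharp\cap[1,n]\rangle,
$$
and set
\begin{equation}\label{phi}
\varphi=\prod_D(1+p_D\xi_D),
\end{equation}
in some fixed order. Each factor is invertible, since $\xi_D(p_D)=0$. If the parent of $D$ is $i$-pure, the corresponding factor preserves $F_i$ and $G_i$. By Lemma \ref{mixed} and \eqref{displacement}, every choice of the parameters therefore satisfies
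\begin{equation}\label{phi small}
d(\varphi F,F)=O(\sqrt n),\qquad d(\varphi G,G)=O(\sqrt n).
\end{equation}
Define $\varphi'$ in the same way, except that \emph{we set $\varphi'=1$ if $F'=G'$}. In that case $u'$ is the identity, and $H'(t)=F'$ for all $t$.

For $i\in[1,n-1]$ and $t\in[0,N]$, let $\Xi_{i,t}$ be the matrix with columns
$$
\varphi v_a\quad(a\in I_i(t)),\qquad \varphi'v'_a\quad(a\in I'_{n-i}(t)).
$$
We bound its rank using the matroid intersection theorem of Edmonds \cite{E}. It states that for two matroids on a finite set $\Omega$, with rank functions $\rk_1$ and $\rk_2$, the largest size of a common independent set is $\min_{S\subset\Omega}\big(\rk_1(S)+\rk_2(\Omega\setminus S)\big)$.

\begin{lem}\label{generic rank}
If the coordinates of all the parameters in $\varphi$ and $\varphi'$ are independent indeterminates, then $\rk\Xi_{i,t}\ge n-O(\sqrt n)$.
\end{lem}
\begin{proof}
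Let $\Omega$ be the disjoint union of two copies of $[1,n]$, indexing the $v_a$ and the $v'_a$. Let $I=I_i(t)\sqcup I'_{n-i}(t)$. Let $\omega$ be $\omega_{i,t}$ on the first copy and $\omega'_{n-i,t}$ on the second. In this proof, a pure node is an $i$-pure node of the first tree or an $(n-i)$-pure node of the second, with the elements greater than $n$ ignored.

\textbf{Step 1: a basis close to $I$.} The first matroid on $\Omega$ is given by linear independence. Since $F_i\oplus F'_{n-i}=V=G_i\oplus G'_{n-i}$, the function $\omega$ is a convex combination of the indicator functions of two bases. So $\omega(\Omega)=n$, and $\omega(S)\le\rk_1(S)$ for all $S$.

In the second matroid, a set $J$ is independent if
$$
|J\cap D|\le\lceil\omega(D)\rceil\qquad\text{for every pure node }D.
$$
This is a laminar matroid, as any two pure nodes are nested or disjoint. We claim that $\omega(S)\le\rk_2(S)$. Let $J$ be a maximal independent subset of $S$, and let $D_1,\dots,D_m$ be the maximal pure nodes for which the above inequality is an equality. They are disjoint, and they cover $S\setminus J$. Since $0\le\omega\le1$,
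$$
\omega(S)\le\sum_j\omega(D_j)+\Big|J\setminus\bigcup_jD_j\Big|\le|J|,
$$
which proves the claim.

It follows that $\rk_1(S)+\rk_2(\Omega\setminus S)\ge n$ for all $S$. So there is a common independent set $J$ of size $n$. It indexes a basis of $V$, and by \eqref{pure count},
\begin{equation}\label{excess}
|J\cap D|\le|I\cap D|+1\qquad\text{for every pure node }D.
\end{equation}

\textbf{Step 2: a specialization.} Call the elements of $J\setminus I$ \emph{missing} and those of $I\setminus J$ \emph{spare}. We match missing elements with spare ones, treating the pure nodes from the leaves upwards. We maintain the following property: just after $D$ is treated, its matched elements are matched inside $D$, and it does not contain both an unmatched missing element and an unmatched spare element. By \eqref{excess}, it then contains at most one unmatched missing element.

Nothing needs to be done at a leaf. Consider a pure node whose children have been treated. Suppose that one child $D$ contains an unmatched missing element $a$, and that $D^\sharp$ contains an unmatched spare element $c$. Then we match $a$ with $c$ and set
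$$
p_D=zv_a,\qquad \xi_D=v_c^*,
$$
with primes in the second tree, where $z$ is an indeterminate. Otherwise we do nothing. In both cases the property is maintained. All remaining parameters are set to zero.

If $F'=G'$, then $\omega$ is the indicator of $I$ on the second copy. The constraints at the leaves show that this copy has no missing element. So the specialization is compatible with the convention $\varphi'=1$.

Under this specialization, the column of $\Xi_{i,t}$ indexed by a matched element $c$ becomes $v_c+zv_a$ or $v'_c+zv'_a$, and the other columns are the original vectors. Divide the matched columns by $z$ and put $z^{-1}=0$. None of these operations increases the rank. The resulting columns include the vectors indexed by all elements of $J$, except the unmatched missing ones. There is at most one such element in each maximal pure node, so Lemma \ref{mixed} completes the proof.
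\end{proof}

\begin{lem}\label{parameters}
The parameters can be chosen over $K$ so that all pairs $(\varphi H(t),\varphi'H'(t))$, $t\in[0,N]$, have defect $O(\sqrt n+n/q)$ at every cut.
\end{lem}
\begin{proof}
By Lemma \ref{H}, the defect at the cut $i$ is at most $n-\rk\Xi_{i,t}+O(\sqrt n)$. If $K$ is infinite, all the matrices $\Xi_{i,t}$ attain their generic ranks at a common point, and Lemma \ref{generic rank} applies.

Let $K$ be finite, and fix $(i,t)$. There are $m\le8n$ factors in $\varphi$ and $\varphi'$ together. Specialize their parameters to independent uniform values, one factor at a time, and compute ranks over the field generated by the remaining indeterminates.

When the factor $1+p_D\xi_D$ is treated, the matrix has the form $M_0+(M_1p_D)(\xi_DM_2)$, where $M_0,M_1,M_2$ do not involve $p_D$ or $\xi_D$. Its rank is within $1$ of $\rk M_0$ both before and after the specialization, so it drops by at most $2$. Every minor has degree at most $2$ in the coordinates of $(p_D,\xi_D)$. By the Schwartz--Zippel lemma \cite{S}, a nonzero polynomial of degree at most $2$ vanishes at a uniform point with probability at most $2/q$. This bounds the probability of a drop, whatever the earlier choices were.

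The probability of at least $y$ drops is therefore at most
$$
\binom my\Big(\frac2q\Big)^y\le\Big(\frac{6m}{qy}\Big)^y\le2^{-y},
$$
provided $y\ge12m/q$. There are fewer than $2n^2$ pairs $(i,t)$. So for a suitable $y=O(n/q+\log n)$, some choice of parameters has fewer than $y$ drops for every $(i,t)$.
\end{proof}

\subsection{Construction of the double galleries}

\begin{pro}\label{simple gallery}
There is a simple double gallery from $(F,F')$ to $(G,G')$ of defect $O(\sqrt n+n/q)$ and of length at most
$$
\sum_i d(F_i,G_i)+\sum_i d(F'_i,G'_i)+O(n^{3/2}).
$$
If $F'=G'$, it can be chosen lower.
\end{pro}
\begin{proof}
Choose $\varphi,\varphi'$ by Lemma \ref{parameters}. Using Lemma \ref{short} for one flag at a time, join $(F,F')$ to $(\varphi F,\varphi'F')$, and join $(\varphi G,\varphi'G')$ to $(G,G')$. By \eqref{phi small}, these two end pieces have length $O(n^{3/2})$. Their flags stay within distance $O(\sqrt n)$ of those of an opposite pair, so their defect is $O(\sqrt n)$.

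In between, for $t=1,\dots,N$, move the first flag from $\varphi H(t-1)$ to $\varphi H(t)$, and then the second flag from $\varphi'H'(t-1)$ to $\varphi'H'(t)$. Part 2) of Lemma \ref{H} bounds the length and, together with Lemma \ref{parameters}, the defect. If $F'=G'$, the second flag never moves.
\end{proof}

For gates, the two flags must move at the same cuts simultaneously. We arrange this by means of a common upper bound in the Bruhat order.

\begin{lem}\label{common word}
Let $m_0,\dots,m_n$ be integers with $m_0=0$ and $m_i=m_{n-i}$, such that $m_i-m_{i-1}\in\{0,1\}$ for $1\le i\le n/2$. Let $(A,A')$ and $(E,E')$ be pairs of flags with $d(A_i,E_i)\le2m_i$ and $d(A'_i,E'_i)\le2m_i$ for all $i$. Then they are joined by a double gallery of length at most $2\sum_im_i$, whose two flags stay within distance $2\max_im_i$ of $A$ and $A'$ respectively.
\end{lem}
\begin{proof}
For $w\in S_n$, let $w[i,j]=|\{a\le i\mid w(a)>j\}|$. Recall from \cite[Chapter 2]{BB} that $w\le\sigma$ in the Bruhat order if and only if $w[i,j]\le\sigma[i,j]$ for all $i,j$. In that case every reduced word for $\sigma$ contains a reduced word for $w$.

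Let $\sigma$ be the product of the transpositions $(a,n+1-a)$ over all $a\le n/2$ with $m_a>m_{a-1}$. It is an involution which commutes with $w_0$. For $i\le j$, one has
$$
\sigma[i,j]=m_{\min(i,n-j)}\ge\min(m_i,m_j).
$$
In particular $\sigma[i,i]=m_i$, so $l(\sigma)\le2\sum_im_i$ by \eqref{footrule}.

Suppose that $w[i,i]\le m_i$ for all $i$. For $i\le j$, one has
$$
w[i,j]\le\min(w[i,i],w[j,j])\le\sigma[i,j].
$$
The same holds for $w^{-1}$, since $w^{-1}[i,i]=w[i,i]$. The identity $w[i,j]=i-j+w^{-1}[j,i]$ then gives the inequality for $i>j$. Thus $w\le\sigma$.

This applies to the inverses of the relative positions of $A,E$ and of $A',E'$. Let $(i_1,\dots,i_l)$ be a reduced word for $\sigma$. Then $(n-i_1,\dots,n-i_l)$ is one as well. By Lemma \ref{short}, a subword of the first gives a gallery from $A$ to $E$, and a subword of the second gives a gallery from $A'$ to $E'$. Running them simultaneously gives the required double gallery, with steps at the cuts $i_1,\dots,i_l$.
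\end{proof}

\begin{pro}\label{gate gallery}
There is a double gallery from $(F,F')$ to $(G,G')$ of defect $O(n^{3/4}+n/q)$ and of length at most $n^2/2+O(n^{7/4})$.
\end{pro}
\begin{proof}
Keep $\varphi$, $\varphi'$ and the end pieces from Proposition \ref{simple gallery}. Let $b$ be the largest power of $2$ not exceeding $n^{3/4}$, so that $b$ divides $N$. Put $k_i=\min(i,n-i)$. Any two subspaces of dimension $i$ are at distance at most $2k_i$, and $\sum_ik_i\le n^2/4$. Let
$$
m_i=\min\big(k_i,\ \lceil bk_i/N+C\sqrt n\,\rceil\big),
$$
where $C$ is a large absolute constant. By part 3) of Lemma \ref{H}, Lemma \ref{common word} applies to the pairs $(\varphi H(t),\varphi'H'(t))$ at any two consecutive multiples of $b$. The resulting $N/b$ double galleries have total length at most
$$
\frac{2N}{b}\sum_im_i\le\frac{n^2}2+O\Big(\frac{Nn^{3/2}}b\Big)=\frac{n^2}2+O(n^{7/4}).
$$
As $\max_im_i=O(n^{3/4})$, the bound on the defect follows from Lemma \ref{parameters}.
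\end{proof}

\section{Removing the defect}\label{sec remove}

We now turn a double gallery of small defect into one of defect zero, and deduce the main theorems. Over an infinite field, one perturbation of low rank makes all its pairs opposite. Over a finite field some singular cuts remain, and we repair them locally.

\subsection{A perturbation of low rank}
Assume $q\ge5$. Let $(F^t,F'^t)$, $t\in[0,L]$, be a double gallery of defect at most $s$. Let $b$ be the least integer with $2^b\ge2n(L+1)$, and put $r=s+2b$. The subspaces
$$
W_{t,j}=F^t_{\min(j+b,n)}\cap F'^t_{n-j},\qquad t\in[0,L],\ j\in[1,n-1],
$$
have dimension at most $s+b$. Fix a linear map $Y:V\to K^r$ which is injective on each of them. If $K$ is infinite, a generic map has this property. If $K$ is finite, a uniform map fails to be injective on a given $W_{t,j}$ with probability at most $q^{s+b-r}\le2^{-b}$, so $Y$ again exists.

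For $X\in\Hom(K^r,V)$, let $h=1+XY$. When $h$ is invertible, put
$$
Q_t=(hF^t,F'^t).
$$
These pairs form a double gallery, which is simple or lower whenever the original one is.

\begin{lem}\label{perturbation}
1) If $K$ is infinite, there is an $X$ such that $h$ is invertible and all the $Q_t$ are opposite.

2) Let $K$ be finite and $X$ uniformly distributed. Then $h$ is invertible with probability at least $3/4$. For given $t$ and a given interval of $k$ cuts, where $1\le k\le b$, the probability that $h$ is invertible and all these cuts are singular for $Q_t$ is at most $2^{1-k}/(q-1)$.
\end{lem}
\begin{proof}
1) The cut $i$ is regular for $Q_t$ if and only if the map $F_i^t\to V/F'^t_{n-i}$ induced by $h$ is invertible. Its determinant is a polynomial in $X$. For $X=0$, the kernel is $Z=F^t_i\cap F'^t_{n-i}\subset W_{t,i}$. As $Y$ is injective on $Z$, there is an $X_0$ such that $X_0Y$ maps $Z$ isomorphically onto a complement of $F_i^t+F'^t_{n-i}$. For $X=zX_0$, the coefficient of $z^{\dim Z}$ in the determinant is then nonzero. So these finitely many polynomials are nonzero, and so is $\det h$. Choose $X$ where none of them vanishes.

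2) The map $h$ is the identity on $\ker Y$, and induces a uniformly distributed endomorphism of $V/\ker Y$. It is thus invertible with probability at least $1-\sum_{j\ge1}q^{-j}\ge3/4$.

We omit the index $t$. Suppose that $h$ is invertible and that the cuts $j,\dots,j+k-1$ are singular. Put $a_1=j$. Given $a_\nu\le j+k-1$, choose $0\ne w_\nu\in F_{a_\nu}$ with $hw_\nu\in F'_{n-a_\nu}$. Let $c_\nu\le j+k-1$ be maximal with $hw_\nu\in F'_{n-c_\nu}$, and put $a_{\nu+1}=c_\nu+1$. This produces a partition of $[j,j+k-1]$ into intervals $[a_\nu,c_\nu]$, and vectors satisfying
\begin{equation}\label{witness}
w_\nu\in F_{a_\nu},\qquad hw_\nu\in F'_{n-c_\nu}.
\end{equation}
Unless $\nu$ is the last index, $F'_{n-c_\nu-1}$ contains all the later vectors $hw_{\nu+1},hw_{\nu+2},\dots$, but not $hw_\nu$. So the $w_\nu$ are linearly independent.

Every $w$ in their span satisfies $w\in F_{j+k-1}$ and $hw\in F'_{n-j}$. If $Yw=0$, then $w=hw\in W_{t,j}$, and hence $w=0$. Thus the $Yw_\nu$ are linearly independent too.

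Now fix a partition, and fix lines $\langle w_\nu\rangle\subset F_{a_\nu}$ such that the $Yw_\nu$ are linearly independent. As $X$ varies, the vectors $hw_\nu$ are independent and uniform in $V$. So \eqref{witness} holds with probability $\prod_\nu q^{-c_\nu}$. There are at most $\prod_\nu q^{a_\nu}/(q-1)$ choices of lines. Each partition therefore contributes at most
$$
\prod_\nu\frac{q^{a_\nu-c_\nu}}{q-1}\le(q-1)^{-k}.
$$
There are $2^{k-1}$ partitions, and $q-1\ge4$, which gives the bound.
\end{proof}

\subsection{Local corrections}

\begin{defn}
A \emph{correction} of a pair of flags $(A,A')$ is an opposite pair $(E,A')$ such that $E_j=A_j$ at every regular cut $j$ of $(A,A')$.
\end{defn}

Corrections exist, and can be chosen independently on the gaps between consecutive regular cuts. Indeed, let $a<c$ be regular and put $S=A_c\cap A'_{n-a}$. Then $A_c=A_a\oplus S$ and $A'_{n-a}=S\oplus A'_{n-c}$. Choose a basis $w_{a+1},\dots,w_c$ of $S$ with $A'_{n-j}=\langle w_{j+1},\dots,w_c\rangle\oplus A'_{n-c}$ for $j\in[a,c]$, and take $E_j=A_a\oplus\langle w_{a+1},\dots,w_j\rangle$.

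\begin{pro}\label{removal}
Let $q\ge5$. Suppose that two opposite pairs are joined by a double gallery of length $L\ge1$ and defect at most $s$. Then they are joined by a double gallery of defect zero and of length at most
$$
L+O\big(L/q+ns+n\log(nL)\big).
$$
If the given double gallery is simple or lower, the new one can be chosen of the same kind.
\end{pro}
\begin{proof}
Let $\mathcal E$ be the set of $X$ for which $h$ is invertible and no $Q_t$ has $b$ consecutive singular cuts. We first construct a double gallery of defect zero for each $X\in\mathcal E$, and then choose $X$.

Choose a correction $\widetilde Q_0$ of $Q_0$. Suppose that $\widetilde Q_{t-1}$ has been chosen, and that the step from $Q_{t-1}$ to $Q_t$ is at the cut $i$. Let $a<i<c$ be the nearest regular cuts on either side of $i$. They are the same for $Q_{t-1}$ and $Q_t$. We can choose a correction $\widetilde Q_t$ of $Q_t$ which agrees with $\widetilde Q_{t-1}$ at all cuts $j\le a$ and $j\ge c$.

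Call the step \emph{ordinary} if the cuts $i-1,i,i+1$ are regular for both $Q_{t-1}$ and $Q_t$. In that case the two corrections differ only at the cut $i$, where they agree with $Q_{t-1}$ and $Q_t$. So they differ by a single step of the required kind. If the step is not ordinary, Lemmas \ref{dictionary} and \ref{crude} join the two corrections by a simple double gallery of defect zero and length at most $4(c-a)^2$. This gallery can be chosen lower if the step is lower. Hence $\widetilde Q_0$ is joined to $\widetilde Q_L$ in at most $L+\sum_t\Delta_t$ steps, where $\Delta_t=0$ for an ordinary step and $\Delta_t=4(c-a)^2$ otherwise.

Write $\widetilde Q_0=(E,F'^0)$. Since $X\in\mathcal E$, for each $j$ there is a regular cut $j'\le j$ of $Q_0$ with $j-j'<b$, and $E_{j'}=hF^0_{j'}$. Thus $d(E,hF^0)\le2b$, and $d(E,F^0)\le2b+2r$ by \eqref{displacement}. The opposite pairs $(F^0,F'^0)$ and $\widetilde Q_0$ have the same second flag. By Lemma \ref{dictionary} and \eqref{ranks}, in a suitable basis they are $P^\circ$ and $kP^\circ$, where $k\in U_-$ has order at most $b+r$. By Proposition \ref{small order}, they are joined by a lower double gallery of defect zero and of length
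$$
O(n(b+r))=O(ns+n\log(nL)).
$$
The same holds at the other end. It remains to find $X\in\mathcal E$ with $\sum_t\Delta_t=O(L/q)$.

\textbf{Case $K$ infinite:} For the $X$ of Lemma \ref{perturbation}, all steps are ordinary.

\textbf{Case $K$ finite:} Let $X$ be uniformly distributed. By Lemma \ref{perturbation},
$$
\mathbb P(\mathcal E)\ge\frac34-\frac{n(L+1)2^{1-b}}{q-1}\ge\frac12.
$$
For a given step, let $k_-=i-a-1$ and $k_+=c-i-1$. These are the lengths of the runs of singular cuts on the two sides of $i$. Then
$$
\Delta_t\le36(k_-+k_+)^2+16\cdot\mathbf 1[\,i\text{ is singular for $Q_{t-1}$ or $Q_t$}\,].
$$
On $\mathcal E$ one has $k_\pm<b$. So Lemma \ref{perturbation} gives
$$
\mathbb P(\mathcal E\text{ and }k_\pm\ge k)\le\frac{2^{1-k}}{q-1}\qquad\text{for all }k\ge1.
$$
The same lemma with $k=1$ bounds the contribution of the indicator. Therefore $\mathbb E[\mathbf 1_{\mathcal E}\Delta_t]=O(1/q)$. The average of $\sum_t\Delta_t$ over $\mathcal E$ is thus $O(L/q)$, and a suitable $X$ exists.
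\end{proof}

\subsection{Proofs of the main theorems}
If $q\le4$, all the upper bounds follow from Lemma \ref{crude}, since $4n^2\le16n^2/q$. So assume $q\ge5$, and put $(F,F')=P^\circ$ and $(G,G')=gP^\circ$.

\begin{proof}[Proof of Theorem \ref{individual}]
By Proposition \ref{simple gallery} and \eqref{ranks}, the two pairs are joined by a simple double gallery of length $L\le2R(g)+O(n^{3/2})$ and of defect $O(\sqrt n+n/q)$. If $g\in U_-$, then $F'=G'$ and this gallery can be chosen lower. Since $L=O(n^2)$, Proposition \ref{removal} gives a double gallery of the same kind, of defect zero and of length at most
$$
2R(g)+O(n^{3/2}+n^2/q).
$$
The theorem follows from Lemma \ref{dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds are Lemma \ref{lower bounds}. Since $r_i^\pm(g)\le\min(i,n-i)$, one has $R(g)\le n^2/2$ for all $g$, and $R(g)\le n^2/4$ for $g\in U_-$. So the upper bounds for $\lambda$ and $\lambda_-$ follow from Theorem \ref{individual}.

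Finally, apply Proposition \ref{removal} to the double gallery of Proposition \ref{gate gallery}. The result has defect zero and length at most $n^2/2+O(n^{7/4}+n^2/q)$. By Lemma \ref{dictionary}, this bounds $\mu(g)$.
\end{proof}

\end{document}
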